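\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tN}{\widetilde{N}}

\begin{document}

\title[Gaussian approximation of the profile]{The optimal Gaussian approximation of the profile of random recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n(k)$ count the vertices at level $k$ of a random recursive tree with $n+1$ vertices. Iksanov and Kabluchko proved a functional limit theorem for $(X_{[n^s]}(1),\ldots,X_{[n^s]}(K))_{s\geq 0}$ with $K$ fixed. We let $K$ depend on $n$ and show that the error of the Gaussian approximation, measured uniformly in time and level, has exact order $(\sqrt K+\log\log n)/\sqrt{\log n}$ for $K\leq c\log n$. The lower bound holds against every Gaussian field, and the error can tend to zero if and only if $K=o(\log n)$. We also obtain an almost sure approximation of all these levels by one Brownian motion, and solve the open problem of functional convergence at intermediate levels. The main tool is a maximal inequality for Crump-Mode-Jagers processes generated by perturbed random walks with finite mean step. It yields Gaussian and stable functional limit theorems in all intermediate generations $k=o(t)$.
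\end{abstract}

\maketitle

\section{Introduction and main results}

A \emph{random recursive tree} grows from a single vertex, the root. At each step $n=1,2,\ldots$ a new vertex is joined to one of the $n$ vertices already present, chosen uniformly and independently of the past. Let $X_n(k)$ be the number of vertices at distance $k$ from the root after $n$ steps. The sequence $(X_n(k))_k$ is the \emph{profile} of the tree.

Fuchs, Hwang and Neininger \cite{FHN} proved that a single variable $X_n(k)$ is asymptotically normal when $1\leq k=o(\log n)$, with a bound on the rate. At levels proportional to $\log n$ the limits are not Gaussian, see \cite{FHN,KMS}. Put
$$Z_{n,k}(s):=\frac{\sqrt{2k-1}\,(k-1)!\big(X_{[n^s]}(k)-(s\log n)^k/k!\big)}{(\log n)^{k-1/2}},\qquad R_k(s):=\int_0^s(s-y)^{k-1}\dd B(y),$$
where $B$ is a standard Brownian motion. Note that $\sqrt{2k-1}R_k(1)$ is standard normal. The main theorem of Iksanov and Kabluchko \cite{IK1} states that, for each fixed $K$,
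\begin{equation}\label{IK}
\big(Z_{n,k}(\cdot)\big)_{k\leq K}~\Rightarrow~\big(\sqrt{2k-1}R_k(\cdot)\big)_{k\leq K},\quad n\to\infty,
\end{equation}
in the product $J_1$-topology. A law of the iterated logarithm for fixed levels is given in \cite{IKK}. For $k_n\to\infty$ with $k_n=o(\log n)$, the finite-dimensional distributions of the normalized process $(X_n([k_nu]))_{u>0}$ were shown to converge in \cite{IK2}. Convergence in the Skorokhod space was left there as an open problem.

We treat all these levels simultaneously and determine the exact order of the error. Set
$$d_n(K):=\frac{\sqrt K+\log\log n}{\sqrt{\log n}},$$
and write $\|\cdot\|_2$ for the norm of $L^2(\Prob)$.

\begin{Theorem}\label{rate}
There are constants $c,C>0$ such that the following holds for all sufficiently large $n$.

{\rm (a)} The trees and $B$ can be defined on one probability space so that, for $1\leq K\leq c\log n$,
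$$\Big\|\max_{1\leq k\leq K}\sup_{0\leq s\leq 1}\big|Z_{n,k}(s)-\sqrt{2k-1}R_k(s)\big|\Big\|_2\leq Cd_n(K).$$

{\rm (b)} Let $K\in\N$ and let $G_1,\ldots,G_K$ be jointly Gaussian c\`adl\`ag processes, with any means and covariances, coupled with the trees in any way. Then
$$\E\max_{1\leq k\leq K}\sup_{0\leq s\leq 1}|Z_{n,k}(s)-G_k(s)|\geq c\min(1,d_n(K)).$$
\end{Theorem}

\begin{Rem}
Replacing $n$ by $n^T$, $T\in\N$, extends (a) to $s\in[0,T]$. Thus Theorem \ref{rate} contains \eqref{IK} and shows that its rate is $\log\log n/\sqrt{\log n}$. This rate persists until $K$ reaches the order $(\log\log n)^2$, after which it is $\sqrt{K/\log n}$. The error can be made to vanish in the limit precisely when $K=o(\log n)$.
\end{Rem}

One Brownian motion serves all sizes and levels at once.

\begin{Theorem}\label{strong}
There are a constant $r_0\geq 2$ and a coupling of the trees with $B$ such that
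\begin{equation}\label{as}
\sup_{k\in\N}\,\sup_{t\geq r_0k}\frac{\big|(k-1)!\big(X_{[e^t]}(k)-t^k/k!\big)-R_k(t)\big|}{t^{k-1}\log(t/k)}<\infty\quad\text{a.s.}
\end{equation}
There is no coupling under which the ratio with $k=1$ tends to $0$ a.s.\ as $t\to\infty$.
\end{Theorem}

Below, $\Rightarrow$ between fields indexed by $s,u>0$ means weak convergence in the uniform norm on every compact subset of $(0,\infty)^2$. The integral $\int_0^\infty e^{-vy}\dd f(y)$ stands for $v\int_0^\infty e^{-vy}f(y)\dd y$.

\begin{Cor}\label{inter}
Let $k_n\to\infty$ and $k_n=o(\log n)$. With $j=[k_nu]$,
$$\bigg(\frac{\sqrt{k_n}\,(j-1)!\big(X_{[n^s]}(j)-(s\log n)^j/j!\big)}{s^{j-1}(\log n)^{j-1/2}}\bigg)_{s,u>0}\Rightarrow\bigg(\int_0^\infty e^{-uy/s}\dd B(y)\bigg)_{s,u>0}.$$
\end{Cor}

The case $s=1$ answers the question in Section 6 of \cite{IK2} affirmatively.

\section{Our approach and auxiliary tools}

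As in \cite{IK1}, we pass through a Crump-Mode-Jagers process, which we study in more generality than the trees require. Let $(\xi_i,\eta_i)_{i\in\N}$ be independent copies of a vector $(\xi,\eta)$ with positive, arbitrarily dependent components. Put $S_0:=0$, $S_i:=\xi_1+\ldots+\xi_i$ and $T_i:=S_{i-1}+\eta_i$. The choice $\eta=\xi$ gives the ordinary random walk of \cite{IK1}. Define
$$N(t):=\#\{i\geq 1:T_i\leq t\},\qquad \nu(t):=\#\{i\geq 0:S_i\leq t\},\qquad U(t):=\E N(t).$$
An ancestor is born at time $0$, and each individual has children at the ages given by its own independent copy of $(T_i)$. Let $Y_k(t)$ count the members of generation $k$ born by time $t$. Then $Y_1=N$, and $U_k:=\E Y_k$ is the $k$th Lebesgue-Stieltjes convolution power of $U$, with $U_0=1$ on $[0,\infty)$. All these functions vanish on $(-\infty,0)$.

We assume only that $\mu:=\E\xi<\infty$, and set
$$\rho(r):=1+\E[\xi(\xi\wedge r)]+\E[\eta\wedge r],\qquad \eps(r):=\rho(r)/r.$$
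The function $\rho$ is concave and nondecreasing, and $\eps$ decreases to $0$. If $\E\xi^2+\E\eta<\infty$, then $\rho$ is bounded. The letters $c,C$ denote positive constants that depend only on the law of $(\xi,\eta)$ and may change between occurrences.

Let $\beta_1:=\delta_1$ and, for $k\geq 2$, $\beta_k(\dd x):=(k-1)(1-x)^{k-2}\dd x$ on $[0,1]$. The first two moments of $\beta_k$ are $1/k$ and $2/(k(k+1))$. Put
$$I_kf(t):=\int_{[0,1]}f(tx)\beta_k(\dd x).$$
If $f$ has locally bounded variation and $f(0-)=0$, then $I_kf(t)=\int_{[0,t]}(1-y/t)^{k-1}\dd f(y)$. Also, $R_k(t)=t^{k-1}I_kB(t)$. Finally, let
$$\cE_k(t):=\frac{t}{\mu k}\frac{Y_k(t)}{U_k(t)}-I_kN(t),\qquad \cA_r:=\{(k,t):k\in\N,\ r\leq t/k\leq 2r\}.$$
Our main tool says that the first generation determines the later ones up to a small error. The set $\cA_r$ is unbounded, so the estimate covers infinitely many generations at once.

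\begin{Theorem}\label{reduction}
If $\mu<\infty$, then for all sufficiently large $r$
$$\Big\|\sup_{(k,t)\in\cA_r}|\cE_k(t)|\Big\|_2\leq C\rho(r).$$
\end{Theorem}

For bounded $\rho$ the order cannot be improved in general: if $\eta=\xi$ is standard exponential, then $\Var\cE_2(t)=1/2$ for all $t>0$.

Suppose next that $\xi$ is nondegenerate and lies in the domain of attraction of an $\alpha$-stable law, $\alpha\in(1,2]$. Then there are a function $\gamma$, regularly varying of index $1/\alpha$, and an $\alpha$-stable L\'evy process $\mathcal S$ such that, as $r\to\infty$,
\begin{equation}\label{classical}
\frac{\nu(r\cdot)-(r\cdot)/\mu}{\gamma(r)}\Rightarrow\mathcal S\ \text{ in the $M_1$-topology},\qquad \E|\nu(r)-r/\mu|=O(\gamma(r));
\end{equation}
see Section 7.3 of \cite{Whitt} and \cite{IMM}. If $\sigma^2:=\Var\xi<\infty$, one takes $\gamma(r)=(\sigma^2\mu^{-3}r)^{1/2}$ and $\mathcal S=B$.

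\begin{Theorem}\label{cmj}
In this setting assume that $\E[\eta\wedge r]=o(\gamma(r))$, which is automatic for $\eta=\xi$. If $k=k(t)\to\infty$ and $k=o(t)$ as $t\to\infty$, then
$$\bigg(\frac{st}{\mu[ku]\gamma(t/k)}\Big(\frac{Y_{[ku]}(st)}{U_{[ku]}(st)}-1\Big)\bigg)_{s,u>0}\Rightarrow\bigg(\int_0^\infty e^{-uy/s}\dd\mathcal S(y)\bigg)_{s,u>0}.$$
\end{Theorem}

\begin{Rem}
For general step distributions, finite-dimensional convergence at $s=1$ was known for $k=o(t^{1/2})$ when $\E\xi^2+\E\eta<\infty$ \cite{IMS}, and for $k=o(t^{a})$ with an exponent $a\leq(\alpha-1)/2$ when the variance is infinite \cite{IMR}. Those proofs compare $U_k(t)$ with $t^k/(k!\mu^k)$, and the two need not be equivalent once $k$ has order $t^{1/2}$ \cite{BIMR}. We estimate only ratios of convolution powers. The range $k=o(t)$ is maximal: for $k$ of order $t$ the left-hand side is bounded below, whereas the limit is not.
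\end{Rem}

The link with the trees is the continuous-time embedding of Pittel \cite{Pittel}. Let $\eta=\xi$ be standard exponential and let $\tau_n$ be the time of the $n$th birth after time $0$. We may then take
\begin{equation}\label{embed}
X_n(k)=Y_k(\tau_n),\quad n,k\in\N.
\end{equation}
The spacings $\tau_n-\tau_{n-1}$ are independent exponential variables with means $1/n$. Since the total birth rate depends only on the population size, $(\tau_n)$ is independent of the sequence of trees. In this case $U_k(t)=q_k(t):=t^k/k!$.

\section{Proofs of Theorems \ref{rate} and \ref{strong} and Corollary \ref{inter}}

In this section $\eta=\xi$ is standard exponential and $L:=\log n$. Put $\tN(y):=X_{[e^y]}(1)$ for $y\geq 0$ and $\tN(y):=0$ for $y<0$.

\begin{Lemma}\label{tree}
For all sufficiently large $r$,
$$\Big\|\sup_{(k,t)\in\cA_r,\,k\geq 2}\Big|\frac{X_{[e^t]}(k)}{q_{k-1}(t)}-I_k\tN(t)\Big|\Big\|_2\leq C.$$
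\end{Lemma}

\begin{proof}
As $\tau_n-\log n$ converges a.s., the event $A:=\{\sup_{t\geq 0}|\tau_{[e^t]}-t|\leq a\}$ has probability at least $1/2$ for some constant $a$. The supremum in the lemma is a function of the trees, hence independent of $A$. It therefore suffices to bound its second moment on $A$.

Write $P_kf:=q_{k-1}I_kf$, which is the $(k-1)$-fold integral of $f$. Then $Y_k-P_kN=q_{k-1}\cE_k$. On $A$, \eqref{embed} gives
$$Y_k(t-a)\leq X_{[e^t]}(k)\leq Y_k(t+a).$$
Integrating the case $k=1$ yields $P_kN(t-a)\leq P_k\tN(t)\leq P_kN(t+a)$. Hence, on $A$,
$$|X_{[e^t]}(k)-P_k\tN(t)|\leq q_{k-1}(t+a)\big(|\cE_k(t-a)|+|\cE_k(t+a)|\big)+2aP_{k-1}N(t+a).$$
The variable $\Theta:=\sup_{y\geq0} N(y)/(1+y)$ is square integrable, and $P_{k-1}N\leq\Theta(q_{k-2}+q_{k-1})\leq 2\Theta q_{k-1}$ on $[k,\infty)$. For $(k,t)\in\cA_r$ and $r\geq 2a$ we have $q_{k-1}(t+a)\leq 2q_{k-1}(t)$ and $(t\pm a)/k\in[r/2,4r]$. Now apply Theorem \ref{reduction}.
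\end{proof}

\noindent{\sc The coupling.} Take the Poisson process $\Pi$ and the Brownian motion $B$ of Lemma \ref{kmt}, and put $W(y):=\Pi(y)-y-B(y)$. The variables $\Pi_m:=\Pi(\log m)-\Pi(\log(m-1))$, $m\geq 2$, are independent with $\Prob\{\Pi_m\geq 1\}=1/m$. At step $m\geq 2$ join the new vertex to the root if $\Pi_m\geq 1$, and otherwise to an independently chosen uniform non-root vertex. This produces the random recursive trees, and
\begin{equation}\label{zeta}
\sup_{y\geq 0}|\tN(y)-\Pi(y)|\leq\zeta:=1+\sum_{m\geq 2}(\Pi_m-1)_+.
\end{equation}
The summands are independent with first and second moments $O(m^{-2})$, so $\|\zeta\|_2<\infty$. Define
$$D_k(t):=\frac{X_{[e^t]}(k)-q_k(t)}{q_{k-1}(t)}-I_kB(t),\qquad M(r):=\sup_{(k,t)\in\cA_r,\,k\geq 2}|D_k(t)|.$$
By \eqref{zeta}, \eqref{kmt1} and the Borel-Cantelli lemma,
\begin{equation}\label{level1}
\Big\|\sup_{t\leq r}|D_1(t)|\Big\|_2\leq C\log r\quad(r\geq 2),\qquad D_1(t)=O(\log t)\quad\text{a.s.}
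\end{equation}
At the higher levels the logarithm disappears: for some $r_0\geq 2$,
\begin{equation}\label{higher}
\|M(r)\|_2\leq C,\quad r\geq r_0.
\end{equation}
Indeed, by Lemma \ref{tree} and \eqref{zeta} it is enough to prove this with $I_kW$ in place of $D_k$. Put $J(y):=\int_0^yW(x)\dd x$ and $\Theta_r:=\sup_{y\geq0}|J(y)|/(1+y/r)^2$. Applying \eqref{kmt2} on $[0,2^mr]$, $m\geq 0$, gives $\|\Theta_r\|_2\leq Cr$. For $(k,t)\in\cA_r$ with $k\geq 2$, integration by parts yields
$$|I_kW(t)|=\frac{k-1}{t}|I_{k-1}J(t)|\leq\frac{\Theta_r}{r}\int(1+2kx)^2\beta_{k-1}(\dd x)\leq\frac{C\Theta_r}{r},$$
and \eqref{higher} follows.

\begin{proof}[Proof of Theorem \ref{rate}{\rm (a)}]
Let $K\leq L/r_0$. We use the Brownian motion $L^{-1/2}B(L\cdot)$. The difference to be estimated is then $\sqrt{(2k-1)/L}\,(t/L)^{k-1}D_k(t)$ with $t=sL$. In view of \eqref{level1}, it remains to show that
\begin{equation}\label{goal}
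\Big\|\max_{2\leq k\leq K}\sup_{0<t\leq L}\sqrt k\,(t/L)^{k-1}|D_k(t)|\Big\|_2\leq C\sqrt K.
\end{equation}
If such a pair $(k,t)$ lies in $\cA_r$, then $k\leq L/r$ and $(t/L)^{k-1}\leq t/L\leq 2rK/L$. Hence
$$\sqrt k\,(t/L)^{k-1}\leq\sqrt K\min\big((rK/L)^{-1/2},\,2rK/L\big).$$
The sum of the right-hand side over $r=2^jr_0$, $j\geq 0$, is at most $C\sqrt K$. So \eqref{higher} takes care of all pairs with $t\geq r_0k$. For $t\leq r_0k\leq L$, monotonicity of $X_{[e^t]}(k)$ and $q_k(t)$ gives
\begin{align*}
(t/L)^{k-1}|D_k(t)|&\leq\frac{X_{[e^{r_0k}]}(k)+q_k(r_0k)}{q_{k-1}(r_0k)}+|I_kB(t)|\\
&\leq M(r_0)+2r_0+2(1+r_0)\sup_{y\geq 0}\frac{|B(y)|}{1+y}.
\end{align*}
The last expression is square integrable, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}{\rm (b)}]
Let $d$ be the expectation in (b). A bar over a variable means that its mean has been subtracted. A centered Gaussian vector is symmetric. Hence, if $\Psi$ is an odd function of finitely many coordinates which is $1$-Lipschitz for the maximum norm, then
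\begin{equation}\label{odd}
|\E\Psi(\bar Z)|=|\E\Psi(\bar Z)-\E\Psi(\bar G)|\leq 2d.
\end{equation}

\noindent{\sc Step 1: level one.} We adapt the argument of B\'artfai and of Erd\H{o}s and R\'enyi \cite{ER}. Let $v:=(\log L)/8$, and let $\Psi_L(f)$ be the sum of the largest and the smallest of the increments $f(iv)-f((i-1)v)$, $1\leq i\leq L/v$. This functional is odd and $4$-Lipschitz. With $m=\lceil 3v\rceil\leq 4v$,
$$\Prob\{\Pi(v)\geq 3v\}\geq e^{-v}(v/m)^m\geq e^{-7v}=L^{-7/8}.$$
So, with probability tending to one, some increment of $\bar\Pi$ is at least $2v$. All of them are at least $-v$. Therefore
\begin{equation}\label{ER}
\Psi_L(\bar\Pi)\geq-2v\quad\text{and}\quad\Prob\{\Psi_L(\bar\Pi)\geq v\}\to 1.
\end{equation}
By \eqref{zeta}, $\E\Psi_L(\tN-\E\tN)\geq v/2$ for large $n$. Now \eqref{odd} gives $d\geq c\log L/\sqrt L$.

\noindent{\sc Step 2: asymmetry of $Y_k(L)$.} Let $2\leq k\leq L/2$ and put
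$$q:=q_{k-1}(L),\qquad h:=\sqrt{(2k-1)/L},\qquad b:=q/h,\qquad Y:=Y_k(L).$$
The variable $Y_k(t)$ is a sum of independent contributions attached to the Poisson points $S_i\leq t$. Thus $\Var Y_k(t)=\int_0^t\E Y_{k-1}(s)^2\dd s$, and iteration gives, as in \cite{IK2},
$$\Var Y=\sum_{j=0}^{k-1}\binom{2j}{j}q_{k+j}(L).$$
The last term equals $b^2$, and each term is at most $k/L$ times the next. Hence $\Var Y\leq 2b^2$. The same bound at level $k-1$ gives $\Var Y_{k-1}(L)\leq 2h^2q^2$.

With $V_s:=Y_{k-1}(s)/b$, the exponential formula for Poisson processes yields $\E\sin(\bar Y/b)=-e^{-\vartheta_1}\sin\vartheta_2$, where
$$\vartheta_1:=\int_0^L\E(1-\cos V_s)\dd s,\qquad\vartheta_2:=\int_0^L\E(V_s-\sin V_s)\dd s.$$
Both integrands lie between $0$ and $\E V_s^2/2$, so $\vartheta_1,\vartheta_2\in[0,1]$. On $[0,\infty)$ we have $x-\sin x\geq cx^3/(1+x)^2$, and this minorant is convex. Since $\E V_s=h(s/L)^{k-1}\leq 1$, Jensen's inequality gives $\vartheta_2\geq ch^3L/(3k-2)\geq ch$. Thus
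\begin{equation}\label{skew}
|\E\sin(\bar Y/b)|\geq ch.
\end{equation}

\noindent{\sc Step 3: passage to $X_n(k)$.} In the embedding, $Y_j(L)=X_\kappa(j)$, where $\kappa$ is independent of the trees and $\kappa+1$ is geometric with mean $n$. Let $H_m:=\sum_{i=1}^m1/i$ and $\Lambda:=H_\kappa-H_n$. We have $|\Lambda-\log((\kappa+1)/n)|\leq 1$ and $\Prob\{\kappa=m\}\leq 1/n$, whence $\E e^{3|\Lambda|/4}\leq C$.

The sequence $X_m(j)-\sum_{i=1}^mX_{i-1}(j-1)/i$, $m\geq 0$, is a martingale whose increments are conditionally centered indicators. In particular, $\E X_m(j)\leq q_j(H_m)$ by induction. With $\ell:=|H_m-H_n|$ it follows that, for $1\leq j\leq k$,
\begin{equation}\label{incr}
\E|X_m(j)-X_n(j)|\leq\ell q_{j-1}(L+1+\ell)\leq\ell e^{(1+\ell)/2}q_{j-1}(L).
\end{equation}
The left-hand side of \eqref{incr} also bounds the variance of the martingale increment between $m$ and $n$. Using this for $j=k$, together with \eqref{incr} for $j=k-1$ and the monotonicity of $i\mapsto X_i(k-1)$, we obtain
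\begin{multline*}
\E|X_m(k)-X_n(k)-(H_m-H_n)q|\\
\leq(\ell e^{(1+\ell)/2}q)^{1/2}+\ell^2e^{(1+\ell)/2}q_{k-2}(L)+\ell\,\E|X_n(k-1)-q|.
\end{multline*}
Here $q\geq L$, so that $q^{1/2}\leq hq$, and $q_{k-2}(L)\leq h^2q$. Moreover, by \eqref{incr} and Step 2,
$$\E|X_n(k-1)-q|\leq\E|X_n(k-1)-X_\kappa(k-1)|+(\Var Y_{k-1}(L))^{1/2}\leq Chq.$$
Averaging over $m$ with respect to the law of $\kappa$ gives $\E|Y-X_n(k)-\Lambda q|\leq Chq$. After centering and dividing by $b$,
$$\E|\bar Y/b-\bar Z_{n,k}(1)-h\bar\Lambda|\leq Ch^2.$$
Since $\bar\Lambda$ is centered and independent of $Z_{n,k}(1)$, Taylor's formula shows that
$$|\E\sin(\bar Y/b)-\E\sin\bar Z_{n,k}(1)|\leq Ch^2.$$
By \eqref{skew}, there is $\delta>0$ such that $|\E\sin\bar Z_{n,k}(1)|\geq ch$ whenever $2\leq k\leq\delta L$. For $K\geq 2$ take $k=\min(K,[\delta L])$ in \eqref{odd} to get $d\geq c\min(1,\sqrt{K/L})$. Together with Step 1, this proves (b).
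\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The ratio in \eqref{as} is $|D_k(t)|/\log(t/k)$. By \eqref{higher}, Chebyshev's inequality and the Borel-Cantelli lemma, $\sup_{j\geq 0}M(2^jr_0)/(j+1)<\infty$ a.s. This and \eqref{level1} prove \eqref{as}.

If $\tN(t)-t-B(t)=o(\log t)$ a.s.\ under some coupling, then \eqref{zeta} and \eqref{ER} would imply $\Prob\{\Psi_L(B)>0\}\to 1$. This is impossible because $\Psi_L(B)$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inter}]
Let $r:=L/k_n\to\infty$ and $B_r:=r^{-1/2}B(r\cdot)$. The field in question equals $I_jB_r(k_ns)+r^{-1/2}D_j(sL)$. By \eqref{as}, the second term is a.s.\ $O(r^{-1/2}\log r)$, locally uniformly in $(s,u)$. Lemma \ref{kernel} applies to the first.
\end{proof}

\section{Proofs of Theorems \ref{reduction} and \ref{cmj}}

Rescaling time changes $\rho$ by bounded factors only, so we assume $\mu=1$. We use the standard facts that $\|\nu(x)\|_2\leq C(1+x)$ and that any closed unit interval contains on average at most $\E\nu(1)$ of the points $S_i$. The first of them gives
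\begin{equation}\label{laplace}
\int_{[0,\infty)}e^{-\lambda y}\dd U(y)\leq C/\lambda,\qquad U_g(x)\leq e^{\lambda x}(C/\lambda)^g,\quad 0<\lambda\leq 1.
\end{equation}
Put $\Delta_g(y):=Y_g(y)-\int_{[0,y]}U(y-x)\dd Y_{g-1}(x)$. Iterating this definition, we obtain
\begin{equation}\label{decomp}
Y_k(t)=\int_{[0,t]}U_{k-1}(t-y)\dd N(y)+\sum_{g=2}^k\int_{[0,t]}\Delta_g(t-x)\dd U_{k-g}(x).
\end{equation}
The random functions $N$ and $\Delta_g$ do not depend on $k$. Uniformity in $k$ thus reduces to a deterministic statement, Lemma \ref{ratios}. We first estimate the random functions. Let
$$\mathcal V_x(f):=\sup_{0\leq y_0<\ldots<y_m\leq x}\Big(\sum_l|f(y_l)-f(y_{l-1})|^3\Big)^{1/3}.$$

\begin{Lemma}\label{first}
Put $w(y):=U(y)-y$, $Q:=\nu-N$ and $N^\circ(y):=N(y)-y_+$. Then
$$\E Q(y)+|w(y)|\leq C\rho(y),\quad y\geq 0,\qquad\E\mathcal V_x(N^\circ)^2\leq Cx\rho(x)^2,\quad x\geq 1.$$
\end{Lemma}

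\begin{proof}
Note that $Q(y)=\#\{i\geq1:S_{i-1}\leq y<T_i\}$. Splitting $[0,y]$ into unit intervals and using Wald's identity, we find
\begin{gather*}
\E Q(y)\leq C\sum_{0\leq m\leq y}\Prob\{\eta>m\}\leq C\rho(y),\\
0\leq\E\nu(y)-y=\E(S_{\nu(y)}-y)\leq C\sum_{0\leq m\leq y}\E(\xi-m)_+\leq C\rho(y).
\end{gather*}
This proves the first claim.

Suppose that $[0,x]$ is partitioned into intervals, and that on the $m$th of them both $\sup|f|$ and the total variation of $f$ are at most $b_m$. Then
\begin{equation}\label{blocks}
\mathcal V_x(f)^2\leq 5\sum_m b_m^2.
\end{equation}
Indeed, the squared increments inside the $m$th interval add up to at most $b_m^2$, and at most two other increments have an endpoint in it.

Let $S'$ be the walk with steps $\xi_i':=\xi_i\wedge 2x$. For $0\leq y\leq x$, its first passage time over $y$ is still $\nu(y)$. With the martingale $M_j:=S_j'-j\E\xi'_1$ we have
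$$N^\circ(y)=(S'_{\nu(y)}-y)-M_{\nu(y)}+\nu(y)\E(\xi-2x)_+-Q(y).$$
We bound $\E\mathcal V_x^2$ for each of the four terms. For the first, \eqref{blocks} with the intervals $[S_{i-1},S_i)$ gives the bound $5\E\nu(x)\E(\xi_1')^2\leq Cx\rho(x)$. L\'epingle's inequality \cite{Lep} states that the $3$-variation of a martingale has $L^2$-norm at most a universal constant times that of its terminal value. Applied to $(M_{j\wedge\nu(x)})_j$, it gives the bound $Cx\rho(x)$ for the second term. The third term is monotone and $\E(\xi-2x)_+\leq\rho(x)/x$, so it contributes at most $C\rho(x)^2$.

For the fourth term put $Q_z:=\#\{i\geq1:S_{i-1}\leq z+1,\ T_i>z\}$. Since $Q_z\leq Q(z)+\nu(z+1)-\nu(z)$, we have $p:=\sup_{-\infty<z\leq x}\E Q_z\leq C\rho(x)$. Given the first $i$ pairs $(\xi_l,\eta_l)$, the mean number of later indices counted by $Q_z$ is at most $p$. Hence $\E Q_z^2\leq p+2p^2$ for $z\leq x$. Now use \eqref{blocks} with the intervals $[m,m+1)$ and $b_m=2Q_m$.
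\end{proof}

\begin{Lemma}\label{maximal}
For $g\geq 2$ and $x\geq 1$, $\ \E\sup_{y\leq x}\Delta_g(y)^2\leq CU_{g-1}(x)x\rho(x)^2$.
\end{Lemma}

\begin{proof}
Condition on the birth times $t_1,\ldots,t_m\leq x$ of generation $g-1$, where $m=Y_{g-1}(x)$. Then $\Delta_g=\sum_{i\leq m}(f_i-\E f_i)$ on $[0,x]$, where $f_i(y)=N_i^\circ(y-t_i)$ and the $N_i^\circ$ are independent copies of $N^\circ$. By symmetrization it suffices to bound the second moment of $\sup_{y\leq x}|\sum_i\sigma_if_i(y)|$, with independent random signs $\sigma_i$.

Condition also on the $f_i$ and put $V^2:=\sum_i\mathcal V_x(f_i)^2$. By Minkowski's inequality in $\ell^{3/2}$, the path $y\mapsto(f_i(y))_{i\leq m}$, which starts at the origin of Euclidean space, has $3$-variation at most $V$. Its range therefore has diameter at most $V$, and any $\delta V$-separated subset of it has at most $1+\delta^{-3}$ points. Dudley's entropy bound for sub-Gaussian processes (Section 2.2 of \cite{VW}) shows that the supremum has conditional $L^2$-norm at most $CV\int_0^1\sqrt{\log(2+\delta^{-3})}\,\dd\delta\leq CV$. Finally, $\E V^2\leq U_{g-1}(x)\E\mathcal V_x(N^\circ)^2$, and Lemma \ref{first} applies.
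\end{proof}

\begin{Lemma}\label{ratios}
There is $r_1$ such that, whenever $k\in\N$, $r:=t/k\geq 3r_1$ and $0\leq y\leq t$,
\begin{gather}
U_{k-g}(t-y)\leq(C/r)^ge^{-y/(4r)}U_k(t),\quad 1\leq g\leq k,\label{A}\\
\Big|\frac{rU_{k-1}(t-y)}{U_k(t)}-\Big(1-\frac yt\Big)^{k-1}\Big|\leq C\eps(r)e^{-y/(4r)}.\label{B}
\end{gather}
\end{Lemma}

\begin{proof}
{\sc Step 1.} We show by induction on $k$ that, for suitable $C_1$ and $r_1$,
\begin{gather}
U_{k-1}(t)\leq 6(k/t)U_k(t),\quad t\geq r_1k,\label{i}\\
\Big|\log\frac{U_k(s)}{U_k(t)}+\ell\Big|\leq C_1\eps(s/k)(1+\ell),\quad r_1k\leq s\leq t,\quad\ell:=k\log(t/s).\label{ii}
\end{gather}
All constants in this step are independent of $k$ and $r_1$. We require that $U(x)\geq x/2$ for $x\geq r_1\geq 1$. This gives \eqref{i} for $k=1$, and also $U_k(t)\geq U(t/k)^k>0$ for $t\geq r_1k$.

Assume \eqref{i} for some $k$. Write $\langle f\rangle(t):=\int_{[0,t]}f(t-x)\dd U_{k-1}(x)$, so that $\langle 1\rangle=U_{k-1}$ and $\langle U\rangle=U_k$. Let
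$$H(y):=\int_{[0,y]}z\,\dd U(z)=yw(y)+\int_0^y(U(z)-2w(z))\dd z.$$
By the symmetry of the $k$ factors of the convolution,
\begin{equation}\label{symm}
tU_k(t)-\int_0^tU_k(s)\dd s=\int_{[0,t]}x\,\dd U_k(x)=k\langle H\rangle(t).
\end{equation}
Substituting the second expression for $H$ gives
$$F(t):=tU_k(t)-k\langle yw\rangle(t)=\int_0^t\big((k+1)U_k(s)-2k\langle w\rangle(s)\big)\dd s.$$
Since $U(y)\sim y$ and $H(y)\sim y^2/2$, we have $y\leq C(1+U(y))$ and $y^2\leq C(1+H(y))$. So \eqref{i} and \eqref{symm} imply that, at any $t=rk\geq r_1k$,
$$\langle 1\rangle\leq 6U_k/r,\qquad\langle y\rangle\leq CU_k,\qquad\langle y^2\rangle\leq CrU_k.$$
By Lemma \ref{first} and concavity, $|w(y)|\leq C\rho(r)(1+y/r)$. Hence $|\langle w\rangle|\leq C\eps(r)U_k$ and $|\langle yw\rangle|\leq C\rho(r)U_k$, that is,
$$F(t)=tU_k(t)(1+O(\eps(t/k))),\qquad F'(t)=(k+1)U_k(t)(1+O(\eps(t/k)))\quad\text{a.e.}$$
For large $r_1$ it follows that $(\log F)'(t)=(k+1)t^{-1}(1+O(\eps(t/k)))$ a.e.\ on $[r_1k,\infty)$. Integration over $[s,t]$ proves \eqref{ii}. We also require $C_1\eps(r_1)\leq 1/25$.

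Now let $t=(k+1)r$ with $r\geq r_1$. In \eqref{ii} take $s=kr$, for which $\ell\leq 1$. Then
$$U_{k+1}(t)\geq U(r)U_k(t-r)\geq(r/2)e^{-27/25}U_k(t)\geq rU_k(t)/6.$$
This is \eqref{i} for $k+1$, and the induction is complete.

\noindent{\sc Step 2.} We claim that, for $r=t/k\geq 3r_1$ and $0\leq y\leq t$,
\begin{equation}\label{iii}
\Big|\frac{U_k(t-y)}{U_k(t)}-\Big(1-\frac yt\Big)^k\Big|\leq C\eps(t/k)e^{-ky/(4t)}.
\end{equation}
For $k=1$ this follows from $|w|\leq C\rho$. Let $k\geq 2$ and $s:=t-y$, so that $(1-y/t)^k=e^{-\ell}$ and $\ell\geq y/r$. If $s\geq r_1k$, then $\eps(s/k)\leq\eps(r)t/s\leq\eps(r)e^{\ell/2}$. By \eqref{ii} and $|e^z-1|\leq|z|e^{|z|}$, the left-hand side of \eqref{iii} is at most
$$e^{-\ell}C_1\eps(r)e^{\ell/2}(1+\ell)e^{(1+\ell)/25}\leq C\eps(r)e^{-\ell/4}.$$
If $s<r_1k$, each of the two terms is at most its value at $s=r_1k$. By \eqref{ii} this is at most $Ce^{-3\ell_1/4}$, where $\ell_1:=k\log(r/r_1)\geq k\geq y/r$. Since $e^{-\ell_1/2}\leq r_1/r\leq r_1\eps(r)$, we again obtain \eqref{iii}.

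\noindent{\sc Step 3.} Apply \eqref{iii} with $k-g$ in place of $k$; for $g=k$ its left-hand side vanishes. As $y\leq t$, we get $U_{k-g}(t-y)\leq Ce^{g/4}e^{-y/(4r)}U_{k-g}(t)$. Iterating \eqref{i} gives $U_{k-g}(t)\leq(6/r)^gU_k(t)$, and \eqref{A} follows.

Next, integrate \eqref{iii} for $k-1$ against $\dd U(y)$. By \eqref{laplace},
$$U_k(t)/U_{k-1}(t)=I_kU(t)+O(\rho(r))=r+I_kw(t)+O(\rho(r)).$$
Jensen's inequality gives $|I_kw(t)|\leq C\rho(r)$. In view of \eqref{i}, we conclude that $rU_{k-1}(t)/U_k(t)=1+O(\eps(r))$. Combining this with \eqref{iii} for $k-1$ proves \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $r\geq 3r_1$, $\lambda:=1/(16r)$ and $A_g:=\sup_{y\geq 0}e^{-\lambda y}|\Delta_g(y)|$. We apply Lemma \ref{maximal} with $x=mr$, $m\in\N$. By \eqref{laplace} and $\rho(mr)\leq m\rho(r)$,
$$\E A_g^2\leq C\sum_{m\geq 1}e^{-(m-1)/8}e^{m/16}(Cr)^{g-1}m^3r\rho(r)^2\leq(Cr)^g\rho(r)^2.$$
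For $(k,t)\in\cA_r$ the exponential factor in \eqref{A} and \eqref{B} is at most $e^{-2\lambda y}$. In particular,
$$\int_{[0,t]}e^{\lambda(t-x)}\dd U_{k-g}(x)=U_{k-g}(t)+\lambda\int_0^te^{\lambda y}U_{k-g}(t-y)\dd y\leq(C/r)^gU_k(t).$$
Inserting this and \eqref{B} into \eqref{decomp}, we arrive at
$$\sup_{(k,t)\in\cA_r}|\cE_k(t)|\leq C\eps(r)\int_{[0,\infty)}e^{-2\lambda y}\dd N(y)+2r\sum_{g\geq 2}(C/r)^gA_g.$$
The integral has $L^2$-norm at most $Cr$ because $\|N(y)\|_2\leq C(1+y)$. The last term has $L^2$-norm at most $2r\rho(r)\sum_{g\geq 2}(C/\sqrt r)^g$, which is at most $C\rho(r)$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cmj}]
Choose $p\in(1,\alpha)$ with $2-p<1/\alpha$, which is possible since $\alpha+1/\alpha>2$. Then $\E[\xi(\xi\wedge r)]\leq r^{2-p}\E\xi^p$, so that $\rho(r)=o(\gamma(r))$. Put $r:=t/k$ and $f_r(y):=N^\circ(ry)/\gamma(r)$. The field in the theorem equals
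$$I_{[ku]}f_r(ks)+\cE_{[ku]}(st)/\gamma(r).$$
As $(s,u)$ ranges over a compact set, the pairs $([ku],st)$ stay in a bounded number of sets $\cA_{2^ir}$, with $|i|$ bounded. By Theorem \ref{reduction}, the second term tends to $0$ in probability, uniformly on this set.

By Lemma \ref{kernel} it remains to check that $f_r\Rightarrow\mathcal S$ in $L^1(e^{-\lambda y}\dd y)$ for each $\lambda>0$. Since $\E Q(ry)\leq C\rho(r)(1+y)$, we may replace $N$ by $\nu$. Convergence in $M_1$ implies convergence in $L^1$ on bounded intervals. The tails are uniformly small, because \eqref{classical} and Potter's bound give $\E|\nu(ry)-ry|\leq Cy\gamma(r)$ for $y\geq 1$ and large $r$.
\end{proof}

\section{Appendix}

The construction in the next lemma is the dyadic scheme of Koml\'os, Major and Tusn\'ady \cite{KMT}, and \eqref{kmt1} is their bound. We give a proof because we need \eqref{kmt2}, which has no logarithm, for the same coupling.

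\begin{Lemma}\label{kmt}
A unit rate Poisson process $\Pi$ and a standard Brownian motion $B$ can be coupled so that $W(y):=\Pi(y)-y-B(y)$ satisfies, for all $r\geq 2$ and $x\geq 0$,
\begin{gather}
\Prob\Big\{\sup_{y\leq r}|W(y)|>C\log r+x\Big\}\leq Ce^{-cx},\label{kmt1}\\
\Big\|\sup_{y\leq r}\Big|\int_0^yW(z)\dd z\Big|\Big\|_2\leq Cr.\label{kmt2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $b_m(Z)$ be the quantile transform of a standard normal variable $Z$ to the binomial law with parameters $m$ and $1/2$. Tusn\'ady's lemma \cite{BM} states that
\begin{equation}\label{tus}
|b_m(Z)-m/2|\leq 1+\sqrt m|Z|/2,\qquad|b_m(Z)-m/2-\sqrt mZ/2|\leq 1+Z^2/8.
\end{equation}
Fix $M\in\N$ and write $f(I)$ for the increment of $f$ over $I$. For a dyadic interval $I\subset(0,2^M]$ of length $|I|\geq 2$, with left and right halves $I'$ and $I''$, put $Z_I:=(B(I')-B(I''))/\sqrt{|I|}$. These variables are independent and standard normal. Let $\Pi(2^M)$ be Poisson with mean $2^M$ and independent of $B$, and define recursively $\Pi(I'):=b_{\Pi(I)}(Z_I)$. Place the points independently and uniformly within the unit intervals, and continue $\Pi$ independently beyond $2^M$. Then $\Pi$ is a Poisson process.

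It suffices to prove both bounds for $r=2^j$ with $2j\leq M$, with constants independent of $M$. Indeed, the laws of $(\Pi,B)$ have fixed marginals and so are tight. The bounds pass to any weak limit point as $M\to\infty$, by the portmanteau theorem and Fatou's lemma.

Put $a_I:=\sqrt{\Pi(I)}-\sqrt{|I|}$ and $\delta_I:=W(I')-W(I'')$. Chernoff's bound gives $\Prob\{|a_I|>x\}\leq 2e^{-x^2}$. By \eqref{tus}, for either half $J$ of $I$,
$$|\delta_I|\leq 2+Z_I^2+a_I^2,\qquad|a_J|\leq(|a_I|+2+|Z_I|)/\sqrt 2.$$
The first inequality shows that the $\delta_I$ have uniformly exponential tails. Hence so does
$$W(r)=2^{j-M}W(2^M)+\sum_{i=j+1}^M2^{j-i}\delta_{(0,2^i]},$$
because $2^{j-M}\leq 2^{-M/2}$. The second inequality implies $a_J^2\leq\frac34a_I^2+12+3Z_I^2$. Therefore, along any chain of $j$ intervals obtained from $(0,r]$ by successive halving,
\begin{equation}\label{chain}
\sum_I|\delta_I|\leq C\Big(j+a_{(0,r]}^2+\sum_IZ_I^2\Big).
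\end{equation}

Let $W^\circ$ interpolate $W$ linearly between the integers, and let $\varphi_I$ be the tent function of height $1/2$ on $I$. On $[0,r]$,
$$W^\circ(y)=\frac yrW(r)+\sum_{I\subset(0,r],\,|I|\geq 2}\delta_I\varphi_I(y).$$
At a given $y$ only one chain contributes. Since $\E\exp(\sum_IZ_I^2/4)=2^{j/2}$ along a chain, \eqref{chain} gives $\Prob\{|W^\circ(y)|>Cj+x\}\leq Ce^{-cx}$. The supremum of $|W-W^\circ|$ over a unit interval also has uniformly exponential tails. A union bound over the $r$ unit intervals proves \eqref{kmt1}.

As for \eqref{kmt2}, the contributions of $W-W^\circ$ and of $yW(r)/r$ have $L^2$-norm at most $Cr$. For fixed $i$, the variables $\delta_I$ with $|I|=2^i$ are independent and centered, being functions of the independent pairs $(\Pi(I),Z_I)$. Their contribution to $\int_0^yW^\circ$ is $2^{i-2}$ times a convex combination of two consecutive partial sums. By Doob's inequality its supremum has $L^2$-norm at most $C2^i\sqrt{r/2^i}$. Summing over $i\leq j$ gives $Cr$.
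\end{proof}

\begin{Lemma}\label{kernel}
Let $k=k(t)\to\infty$, and let $f_t$ be random functions which converge weakly to $f$ in $L^1([0,\infty),e^{-\lambda y}\dd y)$ for every $\lambda>0$. Then
$$\big(I_{[ku]}f_t(ks)\big)_{s,u>0}\Rightarrow\Big(\frac us\int_0^\infty e^{-uy/s}f(y)\dd y\Big)_{s,u>0}.$$
\end{Lemma}

\begin{proof}
Let $s,u\in[1/A,A]$ and $\lambda:=1/(4A^2)$. For large $k$, $I_{[ku]}f_t(ks)$ is the integral of $f_t$ against the kernel
$$\frac{[ku]-1}{ks}\Big(1-\frac{y}{ks}\Big)_+^{[ku]-2}\leq A^2e^{-2\lambda y}.$$
This kernel tends to $(u/s)e^{-uy/s}$ uniformly in $s$, $u$ and bounded $y$. So the difference of the two is $o(1)e^{-\lambda y}$ uniformly in $s$, $u$ and $y\geq 0$. The limiting kernel defines a bounded linear map from $L^1(e^{-\lambda y}\dd y)$ to $C([1/A,A]^2)$, and the continuous mapping theorem finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIMR} V. Bohun, A. Iksanov, A. Marynych and B. Rashytov, Renewal theory for iterated perturbed random walks on a general branching process tree: intermediate generations. arXiv:2012.03341.

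\bibitem{BM} J. Bretagnolle and P. Massart, Hungarian constructions from the nonasymptotic viewpoint. Ann. Probab. 17 (1989), 239--256.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On a new law of large numbers. J. Analyse Math. 23 (1970), 103--111.

\bibitem{FHN} M. Fuchs, H.-K. Hwang and R. Neininger, Profiles of random trees: limit theorems for random recursive trees and binary search trees. Algorithmica 46 (2006), 367--407.

\bibitem{IK1} A. Iksanov and Z. Kabluchko, A functional limit theorem for the profile of random recursive trees. arXiv:1801.04606.

\bibitem{IK2} A. Iksanov and Z. Kabluchko, Weak convergence of the number of vertices at intermediate levels of random recursive trees. arXiv:1806.10872.

\bibitem{IKK} A. Iksanov, Z. Kabluchko and V. Kotelnikova, A law of the iterated logarithm for iterated random walks, with application to random recursive trees. arXiv:2212.13441.

\bibitem{IMM} A. Iksanov, A. Marynych and M. Meiners, Moment convergence of first-passage times in renewal theory. Statist. Probab. Lett. 119 (2016), 134--143.

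\bibitem{IMR} A. Iksanov, A. Marynych and B. Rashytov, Stable fluctuations of iterated perturbed random walks in intermediate generations of a general branching process tree. arXiv:2202.07897.

\bibitem{IMS} A. Iksanov, A. Marynych and I. Samoilenko, On intermediate levels of nested occupancy scheme in random environment generated by stick-breaking II. arXiv:2011.12231.

\bibitem{KMS} Z. Kabluchko, A. Marynych and H. Sulzbach, General Edgeworth expansions with applications to profiles of random trees. Ann. Appl. Probab. 27 (2017), 3478--3524.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, An approximation of partial sums of independent RV's, and the sample DF. I. Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131.

\bibitem{Lep} D. L\'epingle, La variation d'ordre $p$ des semi-martingales. Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem{Pittel} B. Pittel, Note on the heights of random recursive trees and random $m$-ary search trees. Random Structures Algorithms 5 (1994), 337--347.

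\bibitem{VW} A. W. van der Vaart and J. A. Wellner, Weak Convergence and Empirical Processes. Springer, 1996.

\bibitem{Whitt} W. Whitt, Stochastic-Process Limits. Springer, 2002.

\end{thebibliography}

\end{document}
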